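\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newenvironment{claim}{\begin{quote}\itshape}{\end{quote}}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dbl}{\mathsf{DblCat}}
\newcommand{\TwoCat}{\mathsf{2\text{-}Cat}}
\newcommand{\Mnd}{\mathbb M\mathsf{nd}}
\newcommand{\Sqr}{\mathbb S\mathsf{qr}}
\newcommand{\ihom}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\fun}{\mathbin{\square}}
\newcommand{\vc}{\mathrel{/}}
\newcommand{\can}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Gray monoidal product by pullback]
{The Gray monoidal product of double categories by pullback}
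\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm's symmetric closed monoidal structure on the category of double
categories is obtained by a short and elementary argument. The product is
defined by a formula: its 1-cells are words in the 1-cells of the factors, and
its 2-cells are pulled back from the Cartesian product. The coherence axioms are
then inherited. Closedness is reduced to the Cartesian case by collapsing the
interchange 2-cells. The monoidality of some familiar functors is read off from
the same formula.
\end{abstract}

\maketitle

\section*{Introduction}

The category $\TwoCat$ of 2-categories is Cartesian closed, but the
corresponding internal homs contain only the strict transformations. The
pseudonatural ones belong to another closed structure, the {\em Gray monoidal
product} \cite{Gray}. This product has a concise description, attributed to Lack
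in \cite{BourkeGurski}: its underlying category is the so-called {\em funny}
product of the underlying categories, and its 2-cells are those of the Cartesian
product.

The same question arises in the category $\Dbl$ of double categories and double
functors. Here the desired internal hom $\ihom\bB\bC$ consists of the double
functors $\bB\to\bC$, the horizontal and vertical pseudotransformations, and the
modifications. The following is the main result of \cite{Bohm}.

\begin{theorem}[B\"ohm]
There is a symmetric monoidal structure $\otimes$ on $\Dbl$, whose unit is the
terminal double category $\one$, together with bijections
$$
\Dbl(\bA\otimes\bB,\bC)\cong\Dbl(\bA,\ihom\bB\bC)
$$
natural in $\bA$, $\bB$ and $\bC$.
\end{theorem}

In \cite{Bohm} the product is obtained from local presentability, and the
coherence axioms from diagram chases with two extranatural transformations
between iterated internal homs. Femi\'c \cite{Femic} develops an approach by
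multicategories, which uses generators and relations and quasi-functors of three
variables. Closest to the present paper is the treatment of 2-categories by
Bourke and Gurski \cite{BourkeGurski}. They start from the universal property,
deduce Lack's description using cubical functors and pseudolimits in a 2-category
of icons, and then transfer coherence from the funny and Cartesian products by a
theorem on Lawvere 2-theories. That description is also used by Melli\`es
\cite{Mellies} to characterize the product of 2-categories. For double
categories, Moser, Sarazola and Verdugo \cite[Section 7]{MSV} describe B\"ohm's
product and compare it with the Cartesian one, taking the Theorem as known.

Thus neither the description of the product, nor the idea of inheriting coherence
from it, is due to us. Our contribution is a short direct proof that the
description has the required universal property, so that it can serve as the
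{\em definition}. No existence theorem, no presentation of 2-cells and no
iterated internal hom is then needed. In Section \ref{sec:existence} we show that
the invertible 2-cells occurring in a double functor $\bA\to\ihom\bB\bC$ can be
turned into identities without losing any information on 2-cells. This reduces
the adjunction to the Cartesian one. The reduction takes one induction on words
and one quotient construction. In Section \ref{sec:coherence} the symmetric
monoidal structure is obtained with no computation. These two sections prove the
Theorem, and take only definitions from \cite{Bohm}. In Section
\ref{sec:examples} we recover the monoidality of the functors considered there:
\begin{itemize}
\item the identity functor $(\Dbl,\times)\to(\Dbl,\otimes)$;
\item the horizontal and vertical 2-category functors and the quintet
construction, which are even strong monoidal;
\item the functor $\Mnd$ of Fiore, Gambino and Kock \cite{FGK}.
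\end{itemize}

\section{Existence}\label{sec:existence}

The aim of this section is to define $\bA\otimes\bB$ and to establish the
adjunction $-\otimes\bB\dashv\ihom\bB-$.

\subsection{The double categories $\ihom\bB\bC$}\label{sec:hom}

We first fix notation and recall the internal hom. Double categories are small
and strict. Their 1-cells are composed by juxtaposition, in diagrammatic order;
functors are composed from right to left. We write $\omega\mid\omega'$ for the
horizontal composite of 2-cells ($\omega$ on the left) and $\omega\vc\omega'$ for
the vertical one ($\omega$ on top). A matrix of 2-cells stands for its composite.
The identity 2-cell on a 0-cell or 1-cell $c$ is $1_c$, or just $1$. For
horizontal 1-cells $w$ and $w'$, the notation $\theta:w\Rightarrow w'$ means a
2-cell with top $w$, bottom $w'$ and identity vertical sides. Its whiskering
$1_u\mid\theta\mid1_v$ is written $u\theta v$, and binds more tightly than
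$\mid$ and $/$. By {\em transposition} we mean exchanging the horizontal and
vertical directions.

The letters $X$, $a$, $f$, $\alpha$ denote a 0-cell, a horizontal 1-cell, a
vertical 1-cell and a 2-cell of $\bA$, and $Y$, $b$, $g$, $\beta$ denote such
cells of $\bB$. The sides of $\alpha$ and $\beta$ are always named as in
$$
\xymatrix{
\cdot\ar[r]^-a\ar[d]_-f\ar@{}[rd]|-{\displaystyle\alpha}&\cdot\ar[d]^-{f'}\\
\cdot\ar[r]_-{a'}&\cdot}
\qquad\qquad
\xymatrix{
\cdot\ar[r]^-b\ar[d]_-g\ar@{}[rd]|-{\displaystyle\beta}&\cdot\ar[d]^-{g'}\\
\cdot\ar[r]_-{b'}&\cdot}
$$

The double category $\ihom\bB\bC$ of \cite[Section 1.2]{Bohm}, modelled on
\cite[Section 7]{GrandisPare}, has the following cells.

The \underline{0-cells} are the double functors $\bB\to\bC$.

A \underline{horizontal 1-cell} $x:F\to G$, or horizontal pseudotransformation,
has three kinds of components: horizontal 1-cells $x_Y:FY\to GY$; for vertical
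$g:Y\to Y'$, 2-cells $x_g$ with top $x_Y$, bottom $x_{Y'}$, left side $Fg$ and
right side $Gg$; and for horizontal $b:Y\to Y'$, vertically invertible 2-cells
$x^b:(Fb)x_{Y'}\Rightarrow x_Y(Gb)$. The axioms are
\begin{gather}
x_1=1,\qquad x_{g_1g_2}=x_{g_1}\vc x_{g_2},\label{eq:vfun}\\
x^1=1,\qquad x^{b_1b_2}=(Fb_1)x^{b_2}\vc x^{b_1}(Gb_2),\label{eq:hfun}\\
(F\beta\mid x_{g'})\vc x^{b'}=x^b\vc(x_g\mid G\beta).\label{eq:nat}
\end{gather}
Identities have identity components, and composites are given by
\begin{equation}\label{eq:comp}
(xz)_Y=x_Yz_Y,\qquad (xz)_g=x_g\mid z_g,\qquad
(xz)^b=x^bz_{Y'}\vc x_Yz^b.
\end{equation}

A \underline{vertical 1-cell} $y$, with components $y_Y$, $y_b$ and $y^g$, is the
transposed notion. (In \cite{Bohm} the inverse of our $y^g$ is recorded instead,
which makes no difference.)

A \underline{2-cell} $\Theta$ with top $x$, bottom $z$, left side $y$ and right
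side $v$, or modification, is a family of 2-cells $\Theta_Y$ with the sides
$x_Y$, $z_Y$, $y_Y$, $v_Y$, satisfying
\begin{equation}\label{eq:mod}
(y_b\mid\Theta_{Y'})\vc z^b=x^b\vc(\Theta_Y\mid v_b)
\qquad\text{for all } b:Y\to Y',
\end{equation}
and the transposed condition. Modifications are composed componentwise.

Pre- and postcomposition make $\ihom--$ a functor. We call a double functor
$\Phi:\bA\to\ihom\bB\bC$ a {\em bimap} into $\bC$. For $K:\bC\to\bD$ we write
$K\Phi$ for the bimap $\ihom1K\Phi$. If $c$ is a cell of $\bA$ and $d$ is a cell
of $\bB$, of total dimension at most 2, then $\Phi(c,d)$ denotes the component
(or value) of $\Phi c$ at $d$. The invertible components $\Phi(a,b)$ and
$\Phi(f,g)$ are the {\em interchangers} of $\Phi$.

\subsection{The skeleton of a double category}\label{sec:lift}

Next we separate the 1-cells from the 2-cells. A {\em skeleton} is a pair of
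categories with the same set of objects. A map of skeleta is a pair of functors
which agree on objects. The horizontal and the vertical 1-cells of a double
category $\bA$ form a skeleton $\sk\bA$.

The {\em funny product} $\mathsf A\fun\mathsf B$ of two categories \cite{FLK} has
the pairs $(X,Y)$ as objects. It is generated by arrows $(a,Y)$ and $(X,b)$,
subject only to the functoriality of each $(-,Y)$ and each $(X,-)$. Taking funny
products in both directions, we get a product of skeleta with a natural map
$$
p:\sk\bA\fun\sk\bB\longrightarrow\sk(\bA\times\bB),
$$
which is the identity on 0-cells and is surjective on 1-cells of either kind.
For a bimap $\Phi$ into $\bC$, the components of dimension 0 and 1 are functorial
in each variable, so they define a map $\sk\Phi:\sk\bA\fun\sk\bB\to\sk\bC$.

A double functor $Q:\bC\to\bD$ is {\em fully faithful} if, for every square
boundary in $\bC$, it maps the 2-cells with that boundary bijectively to the
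2-cells with the image boundary. Such a $Q$ has two lifting properties.

\begin{claim}
\textup{(a)} For a double functor $G:\bE\to\bD$ and a map
$\varphi:\sk\bE\to\sk\bC$ with $(\sk Q)\varphi=\sk G$, there is a unique double
functor $F$ with $\sk F=\varphi$ and $QF=G$.

\textup{(b)} For a bimap $\Psi:\bA\to\ihom\bB\bD$ and a map
$\varphi:\sk\bA\fun\sk\bB\to\sk\bC$ with $(\sk Q)\varphi=\sk\Psi$, there is a
unique bimap $\Phi$ with $\sk\Phi=\varphi$ and $Q\Phi=\Psi$.
\end{claim}

Indeed, in both cases $\varphi$ provides the 0-cells and 1-cells and the
equations required of them. Each 2-cell still to be chosen has a prescribed
boundary and a prescribed image under $Q$, so there is exactly one choice. The
remaining axioms are equations between 2-cells with equal boundaries, and
invertibility conditions. Both are reflected by $Q$.

Finally, any map of skeleta $\varphi:S\to\sk\bD$ has a {\em pullback}
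$\varphi^*\bD$. This is the double category with skeleton $S$ in which a 2-cell
is a square boundary in $S$ together with a 2-cell of $\bD$ having the image
boundary. Composition is that of $S$ and $\bD$. The projection
$\varphi^*\bD\to\bD$ is fully faithful.

\subsection{The double categories $\bA\otimes\bB$}\label{sec:def}

We put
$$
\bA\otimes\bB:=p^*(\bA\times\bB),
$$
and denote the projection by $\pi:\bA\otimes\bB\to\bA\times\bB$. For double
functors $F$ and $G$, let $F\otimes G$ be the lift of $(F\times G)\pi$ along
$\pi$ with skeleton $\sk F\fun\sk G$. By the uniqueness of lifts, $\otimes$ is a
functor.

There is an evident bimap $\iota:\bA\to\ihom\bB{\bA\times\bB}$ with
$\sk\iota=p$. Its component $\iota(c,d)$ is the pair $(c,d)$ with identities
inserted; for instance, $\iota(\alpha,Y)=(\alpha,1_Y)$ and
$\iota(a,g)=(1_a,1_g)$. Its interchangers are identities. By Section
\ref{sec:lift}(b) it lifts to a unique bimap
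$$
\eta:\bA\to\ihom\bB{\bA\otimes\bB}
\qquad\text{with}\qquad \sk\eta=1,\quad \pi\eta=\iota.
$$
We shall see that every bimap factors uniquely through $\eta$.

\subsection{The Cartesian case}\label{sec:strict}

We need the following part of the classical fact that $\Dbl$ is Cartesian closed.

\begin{claim}
If all interchangers of a bimap $\Psi:\bA\to\ihom\bB\bD$ are identities, then
$\Psi=G\iota$ for some double functor $G:\bA\times\bB\to\bD$.
\end{claim}

For completeness we recall the proof. On 2-cells put
\begin{equation}\label{eq:array}
G(\alpha,\beta)=\Psi[\alpha,\beta]:=
\begin{pmatrix}\Psi(\alpha,Y)&\Psi(f',b)\\ \Psi(a',g)&\Psi(X,\beta)\end{pmatrix},
\end{equation}
where $X$ is the bottom right corner of $\alpha$ and $Y$ is the top left corner
of $\beta$. (This matrix is composable for any bimap; compare
\cite[Section 3.3]{Bohm}.) Its sides give the values of $G$ on 1-cells. Denote
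its columns by $L(\alpha,g)$ and $R(f',\beta)$. With respect to horizontal
composition, $L(-,g)$ is a functor because $\Psi$ is one, and $R(f',-)$ is a
functor because $\Psi X$ is one and by the transpose of \eqref{eq:vfun}. Moreover
$$
R(f,\beta)\mid L(\alpha,g')=L(\alpha,g)\mid R(f',\beta).
$$
Indeed, as the interchangers are identities, the upper rows agree by
\eqref{eq:mod} and the lower rows by \eqref{eq:nat}. By the bifunctor lemma
\cite[Proposition II.3.1]{MacLane}, $G$ preserves horizontal composites and
identities. The vertical case follows by transposition, under which
\eqref{eq:array} is invariant. Finally, at each 2-dimensional component of
$\iota$ other than an interchanger, three entries of \eqref{eq:array} are
identities and the fourth is the corresponding component of $\Psi$. So
$G\iota=\Psi$.

\subsection{The canonical 2-cells}\label{sec:canonical}

In this section and the next, $\Phi:\bA\to\ihom\bB\bC$ is a bimap such that
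$\sk\bC=\sk\bA\fun\sk\bB$ and $\sk\Phi=1$. An example is $\eta$.

We abbreviate the generators $(a,Y)$ and $(X,b)$ to $a$ and $b$; the omitted
0-cells are determined by composability. So the horizontal 1-cells of $\bC$ are
represented by words in such letters. The interchangers
$\gamma_{a,b}:=\Phi(a,b):ba\Rightarrow ab$ satisfy, by \eqref{eq:comp} and
\eqref{eq:hfun},
\begin{equation}\label{eq:gamma}
\gamma_{1,b}=1,\qquad
\gamma_{aa',b}=\gamma_{a,b}a'\vc a\gamma_{a',b},\qquad
\gamma_{a,bb'}=b\gamma_{a,b'}\vc\gamma_{a,b}b'.
\end{equation}
Call a 2-cell $w\Rightarrow w'$ {\em canonical} if it is a vertical composite,
possibly empty, of whiskered $\gamma$'s and their inverses. In that case
$pw=pw'$. Canonical 2-cells are closed under both compositions and under
inversion.

\begin{claim}
Whenever $pw=pw'$, there is exactly one canonical 2-cell
$\can w{w'}:w\Rightarrow w'$.
\end{claim}

We use normal forms, in the manner of Mac Lane's proof of his coherence theorem
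\cite[Section VII.2]{MacLane}. For a word $w$ with $pw=(a,b)$, define a canonical
2-cell $\sigma_w:w\Rightarrow ab$ by recursion. It is the identity for an empty
word, and
\begin{equation}\label{eq:sigma}
\sigma_{wb'}=\sigma_wb',\qquad\qquad
\sigma_{wa'}=\sigma_wa'\vc a\gamma_{a',b}.
\end{equation}
Appending an identity letter changes nothing. Appending $b'$ and then $b''$ has
the same effect as appending the single letter $b'b''$. Appending $a'$ and then
$a''$ gives
$$
\sigma_wa'a''\vc a(\gamma_{a',b}a''\vc a'\gamma_{a'',b})
=\sigma_wa'a''\vc a\gamma_{a'a'',b},
$$
the same as appending $a'a''$. These are the defining relations of the funny
product, so $\sigma_w$ depends only on the 1-cell represented by $w$.

If $pw=pw'$, then $\sigma_w\vc\sigma_{w'}^{-1}$ is a canonical 2-cell
$w\Rightarrow w'$. For uniqueness it suffices to show that every canonical
$\theta:w\Rightarrow w'$ satisfies
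$$
\sigma_w=\theta\vc\sigma_{w'}.
$$
This property of $\theta$ is stable under vertical composition and inversion and,
by \eqref{eq:sigma}, under whiskering on the right. So we may assume that
$\theta=u\gamma_{a',b'}$. With $pu=(a,b)$, we use \eqref{eq:sigma},
\eqref{eq:gamma}, the interchange law and \eqref{eq:sigma} again to get
\begin{align*}
\sigma_{ub'a'}
&=\sigma_ub'a'\vc a\gamma_{a',bb'}\\
&=\sigma_ub'a'\vc ab\gamma_{a',b'}\vc a\gamma_{a',b}b'\\
&=u\gamma_{a',b'}\vc\sigma_ua'b'\vc a\gamma_{a',b}b'
\;=\;u\gamma_{a',b'}\vc\sigma_{ua'b'}.
\end{align*}
This proves the claim.

By transposition, vertical 1-cells $w$ and $w'$ with $pw=pw'$ also determine a
unique canonical 2-cell $\can w{w'}$. It is built from the interchangers
$\Phi(f,g)$, and has left side $w$ and right side $w'$.

\subsection{The quotient by the canonical 2-cells}\label{sec:quotient}

Now we collapse the canonical 2-cells. The construction is a version, for double
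categories, of the passage to cliques in \cite{JoyalStreet}.

\begin{claim}
There are a double category $\bD$ with skeleton $\sk(\bA\times\bB)$ and a fully
faithful double functor $Q:\bC\to\bD$ with $\sk Q=p$, such that all interchangers
of $Q\Phi$ are identities.
\end{claim}

Let $\omega$ be a 2-cell of $\bC$ with top $t$, bottom $s$, left side $l$ and
right side $r$. For any 1-cells $t'$, $s'$, $l'$, $r'$ with the same respective
images under $p$, the {\em transport} of $\omega$ to these sides is
\begin{equation}\label{eq:transport}
\begin{pmatrix}
1&\can{t'}t&1\\
\can{l'}l&\omega&\can r{r'}\\
1&\can s{s'}&1
\end{pmatrix}.
\end{equation}
Evaluating the matrix by rows and by columns shows that replacing the horizontal
sides commutes with replacing the vertical ones. By Section \ref{sec:canonical},
two successive replacements of one side amount to a single one, and replacing a
side by itself does nothing. Hence being a transport is an equivalence relation,
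and each class has exactly one member for each choice of preimages under $p$ of
the images of the four sides.

This relation respects composition. Suppose that $\omega_i'$ is a transport of
$\omega_i$ for $i=1,2$, and that $\omega_1\mid\omega_2$ and
$\omega_1'\mid\omega_2'$ are both defined. Place the two matrices
\eqref{eq:transport} side by side. The two middle columns are mutually inverse
and cancel, while the top row and the bottom row compose to canonical 2-cells.
So $\omega_1'\mid\omega_2'$ is a transport of $\omega_1\mid\omega_2$. The same
holds for vertical composition, by transposition. Also, if $pw=pw'$, then both
$1_{w'}$ and $\can w{w'}$ are transports of $1_w$.

Take the equivalence classes as the 2-cells of $\bD$, the boundary of a class
being the image under $p$ of the boundary of any member. Every composable matrix
of classes is represented by a composable matrix in $\bC$: just choose a preimage
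of each edge. So composites and identities in $\bD$ can be defined on
representatives, they do not depend on the choices, and the double category
axioms are inherited from $\bC$. The quotient map $Q$ is fully faithful by the
description of the classes, and it sends canonical 2-cells to identities.

\subsection{The adjunction}\label{sec:adjunction}

We can now prove the universal property of $\eta$.

\begin{claim}
The map $\Dbl(\bA\otimes\bB,\bC)\to\Dbl(\bA,\ihom\bB\bC)$, $F\mapsto F\eta$, is
a bijection, natural in $\bA$, $\bB$ and $\bC$.
\end{claim}

For \underline{surjectivity}, take a bimap $\Phi$ into $\bC$. By Section
\ref{sec:lift}(b) it factors through the projection $(\sk\Phi)^*\bC\to\bC$, by a
bimap whose skeleton is the identity. So we may assume that $\sk\Phi=1$. Let
$Q:\bC\to\bD$ be as in Section \ref{sec:quotient}. By Section \ref{sec:strict},
$Q\Phi=G\iota$ for some $G:\bA\times\bB\to\bD$. Since
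$\sk(G\pi)=\sk(G\iota)=\sk Q$, Section \ref{sec:lift}(a) gives a double functor
$F$ with $\sk F=1$ in the commutative square
$$
\xymatrix{
\bA\otimes\bB\ar@{-->}[r]^-F\ar[d]_-\pi&\bC\ar[d]^-Q\\
\bA\times\bB\ar[r]_-G&\bD.}
$$
The bimaps $F\eta$ and $\Phi$ have the same skeleton, and
$QF\eta=G\pi\eta=G\iota=Q\Phi$. Hence $F\eta=\Phi$ by Section \ref{sec:lift}(b).

For \underline{injectivity}, note that $\sk F=\sk(F\eta)$. Let $\omega$ be a
2-cell of $\bA\otimes\bB$, and write $\pi\omega=(\alpha,\beta)$. The 2-cell
$\eta[\alpha,\beta]$ of \eqref{eq:array} lies over
$\iota[\alpha,\beta]=(\alpha,\beta)$ too. Transport it to the sides of $\omega$,
using the canonical 2-cells of $\eta$. These lie over identities, so the result
has the same boundary and the same image under $\pi$ as $\omega$, and thus equals
$\omega$. Therefore $\omega$ is a composite of identities, components of $\eta$
and inverses of interchangers of $\eta$. So $F\omega$ is determined by $F\eta$.

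\underline{Naturality} in $\bC$ is clear. For $F:\bA\to\bA'$ and
$G:\bB\to\bB'$, the bimaps $(F\otimes G)\eta$ and $\ihom G1\eta F$ have the same
skeleton and the same composite with $\pi$. They are equal by Section
\ref{sec:lift}(b), which is naturality in $\bA$ and $\bB$.

\section{Coherence}\label{sec:coherence}

It remains to equip $\otimes$ with associativity, unit and symmetry constraints.
Following the idea of \cite{BourkeGurski}, we take them from the funny and the
Cartesian products.

\subsection{The constraints and their axioms}\label{sec:constraints}

A funny product of $n$ categories, however it is bracketed, is generated by the
arrows $(X_1,\dots,a_i,\dots,X_n)$, subject to functoriality in each variable
separately. So rebracketing and permuting tuples, and deleting terminal factors,
make $\fun$ a symmetric monoidal structure on categories, and hence on skeleta.
Its constraints commute with those of $\times$ via $p$, as is seen on the
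generators.

Let $T$ be a bracketed $\otimes$-product of double categories. Its skeleton is
the correspondingly bracketed funny product. Products and composites of fully
faithful double functors are fully faithful, so the projections $\pi$ combine to
a fully faithful double functor $\pi_T$ from $T$ to the corresponding Cartesian
product. By Section \ref{sec:lift}(a), each constraint of $\fun$, together with
the matching constraint of $\times$, determines a unique double functor
$$
(\bA\otimes\bB)\otimes\bC\to\bA\otimes(\bB\otimes\bC),\qquad
\one\otimes\bA\to\bA,\qquad
\bA\otimes\one\to\bA,\qquad
\bA\otimes\bB\to\bB\otimes\bA,
$$
respectively. The inverse constraints determine their inverses.

Naturality of these double functors, the pentagon, triangle and hexagon
conditions, and involutivity of the symmetry, are all equations between parallel
double functors into some $T$. Each holds on skeleta, because it holds for
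$\fun$. Each holds after composing with $\pi_T$, because it holds for $\times$.
By the uniqueness in Section \ref{sec:lift}(a), each of them holds. Together with
Section \ref{sec:adjunction}, this completes the proof of the Theorem. \qed

\subsection{Uniqueness of the constraints}\label{sec:unique}

Although the Theorem does not require it, let us check that we have obtained the
very structure of \cite{Bohm}. The two functors $\otimes$ are naturally
isomorphic, having the same universal property. The constraints then agree by the
following observation.

\begin{claim}
Every natural automorphism $\theta$ of a bracketed product
$T(\bA_1,\dots,\bA_n)$ is the identity.
\end{claim}

For $n=1$ we may take $T$ to be the identity functor. The free double category on
one 2-cell has only one non-identity 2-cell, which $\theta$ must fix. By
naturality $\theta$ fixes every 2-cell of every double category, so $\theta=1$.
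For general $n$, it follows that $\theta$ is the identity whenever all variables
but one, say $\bA_i$, are terminal. Naturality with respect to the double
functors $\one\to\bA_j$, for $j\ne i$, shows that $\theta$ fixes the generators
of the skeleton. Naturality with respect to $\bA_j\to\one$ shows that $\theta$
commutes with the projection to each $\bA_i$. So $\theta=1$ by Section
\ref{sec:lift}(a).

\section{Examples}\label{sec:examples}

The formula for $\otimes$ also gives short proofs that the functors studied in
\cite[Section 3]{Bohm} are monoidal. In each case the nullary part is the unique
isomorphism between terminal objects.

\subsection{Monoidality of the identity functor $(\Dbl,\times)\to(\Dbl,\otimes)$}

The binary part is $\pi$. It commutes with all the constraints, by their
construction in Section \ref{sec:constraints}.

\subsection{Monoidality of the 2-category functors and of the quintet construction}

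Only here do we use the following result of \cite{BourkeGurski}. The Gray product
$\mathcal A\otimes\mathcal B$ of 2-categories has the funny product as its
underlying category, its projection to $\mathcal A\times\mathcal B$ is locally
fully faithful, and its constraints are compatible with those of the funny and
the Cartesian products.

Let $\mathcal H\bA$ be the horizontal 2-category of $\bA$. The 2-categories
$\mathcal H\bA\otimes\mathcal H\bB$ and $\mathcal H(\bA\otimes\bB)$ have the same
underlying category, and locally fully faithful projections to
$\mathcal H\bA\times\mathcal H\bB$ which agree on it. So they are isomorphic. The
same applies to the vertical 2-categories.

Ehresmann's double category of quintets $\Sqr(\mathcal A)$ has the 1-cells of
$\mathcal A$ in both directions. Its 2-cells with top $t$, bottom $s$, left side
$l$ and right side $r$ are the 2-cells $tr\Rightarrow ls$ of $\mathcal A$. Hence
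$\Sqr(\mathcal A)\otimes\Sqr(\mathcal B)$ and $\Sqr(\mathcal A\otimes\mathcal B)$
are both the pullback of $\Sqr(\mathcal A)\times\Sqr(\mathcal B)$ along $p$.

These isomorphisms are identities on 0-cells and 1-cells and commute with the
projections. So they are natural and compatible with the constraints, by the
argument of Section \ref{sec:constraints}. Thus all three functors are strong
symmetric monoidal.

\subsection{Monoidality of the functor $\Mnd$}

In the double category $\Mnd(\bA)$ of \cite{FGK}, a 0-cell is a monad $(X,x)$ in
$\mathcal H\bA$, a 1-cell is a 1-cell of $\bA$ equipped with a structure 2-cell,
and a 2-cell is a 2-cell of $\bA$. All conditions imposed on these are equations
between 2-cells. Therefore $\Mnd$ preserves products and fully faithful double
functors. Moreover, a 0-cell or 1-cell of $\Mnd(\bA\times\bB)$ lifts uniquely to
$\Mnd(\bA\otimes\bB)$ once its underlying 1-cells have been lifted.

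Lift a pair of monads $(X,x)$ and $(Y,y)$ to the monad carried by $(x,Y)(X,y)$.
Lift each generator of $\sk\Mnd(\bA)\fun\sk\Mnd(\bB)$ to the 1-cell carried by
the corresponding generator of $\sk\bA\fun\sk\bB$. By the uniqueness of lifts
this is a map of skeleta, and Section \ref{sec:lift}(a) extends it to a double
functor
$$
\Mnd(\bA)\otimes\Mnd(\bB)\to\Mnd(\bA\otimes\bB)
$$
over $\Mnd(\bA)\times\Mnd(\bB)\cong\Mnd(\bA\times\bB)$. For the same reason, the
naturality, associativity and unit conditions need only be checked on underlying
1-cells. For associativity, both sides send a triple of monads to one carried by
$(x,Y,Z)(X,y,Z)(X,Y,z)$, and a generator to a 1-cell carried by the corresponding
generator. Naturality and the unit conditions are immediate from the same
formulae. So $\Mnd$ is monoidal.

\end{document}
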